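\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[titletoc]{appendix}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\proof}{\noindent\textbf{Proof: }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\g}{\mathfrak{g}}

\title{Hamilton-Jacobi theory, Symmetries and Separation of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Le\'on, Mart\'in de Diego and Vaquero proved that the invariant generalized solutions of a Hamilton-Jacobi equation with symmetry correspond one to one to the solutions of a reduced equation with a magnetic term. Their proof combines coisotropic, Marsden-Weinstein and cotangent bundle reduction. We give a proof that uses none of these theorems. Over a local section, an invariant submanifold is a product $K\times G$, and the symplectic form on it has three blocks. The vanishing of these blocks says, respectively, that the momentum is locally constant, that it is fixed by the coadjoint action, and that the reduced submanifold is lagrangian. Reduction and reconstruction are the two directions of this one computation.
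\end{abstract}

\tableofcontents

\section{Introduction}

The Hamilton-Jacobi equation
\[
h\Big(q^i,\frac{\partial S}{\partial q^i}\Big)=E
\]
asks that the lagrangian submanifold $\im(dS)\subset T^*Q$ lie in a level set of $h$. Any lagrangian submanifold with this property is called a generalized solution. When a coordinate $z$ is cyclic, the classical substitution $S=W+\mu z$ removes it from the equation. For a Lie group $G$ of symmetries, Ge and Marsden \cite{GM} reduced invariant generating functions in order to construct Lie-Poisson integrators.

The general result is due to de Le\'on, Mart\'in de Diego and Vaquero \cite[Propositions 8 and 9]{LMV}. It states that the $G$-invariant generalized solutions with momentum $\mu$ correspond one to one to the generalized solutions of a reduced problem on $T^*(Q/G)$, whose symplectic form carries a magnetic term. Their proof shows first that the momentum mapping $J$ is constant on an invariant solution, and then that its value $\mu$ is regular and fixed by the coadjoint action and that $J^{-1}(\mu)$ is coisotropic. The coisotropic reduction theorem carries the solution to the Marsden-Weinstein quotient \cite{MW}. Finally, cotangent bundle reduction \cite{AM,Kummer,Satzer} identifies that quotient with $T^*(Q/G)$. Reconstruction is a separate argument.

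The closest alternative is the work of Garc\'ia-Tora\~no Andr\'es, Guzm\'an, Marrero and Mestdag \cite[Lemma 3.1 and Theorem 3.2]{GGMM}. They reduce invariant lagrangian submanifolds of any symplectic manifold, using a lemma on quotients of submanifolds in place of coisotropic reduction. Their result lives in the Marsden-Weinstein quotient, so cotangent bundle reduction is still needed to reach the reduced equation. A correspondence for K\"ahler quotients is in \cite[Proposition 3.16]{MaWo}. For solutions given by $1$-forms, there is a version on the Atiyah algebroid \cite[Proposition 5.3]{MS} and one with external forces \cite[Section 5]{LLL}. The recent extension to contact systems \cite{LE} again proceeds by coisotropic reduction.

Here we prove the whole theorem of \cite{LMV}, including non-horizontal solutions, from one computation. We write the Liouville form in a local trivialization and restrict its differential to an invariant submanifold \emph{before} choosing a value of the momentum. The submanifold is a product, and the three blocks of the restricted form give the three facts that are needed. The argument uses only local sections of $Q\to Q/G$, the regular value theorem and elementary Lie theory, and it forms no quotient other than $Q/G$.

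The coordinates are not new. They combine body coordinates on $T^*G$ \cite[Section 4.4]{AM} with the minimal coupling of Sternberg and Weinstein \cite{St,We}, and the shift of momenta that they contain is the one behind cotangent bundle reduction. The case $Q=M\times G$ appears in \cite[Section 5.2]{LMV} as an application of the theorem. Our contribution is to reverse that order and deduce the theorem from a computation on the product.

Section 2 sets up the coordinates and carries out the computation. Section 3 states the theorem and completes its proof. Sections 4 and 5 discuss the dynamics and two examples, and an appendix covers immersed submanifolds.

\section{Preliminaries}

Manifolds are smooth and second countable, and submanifolds are embedded (for immersed ones see Appendix \ref{app}). On a cotangent bundle $\pi_Q:T^*Q\to Q$, the Liouville form is $\theta_Q=p_i\,dq^i$ and the symplectic form is $\omega_Q=d\theta_Q$. In local formulas we omit pullbacks by projections.

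Let $G$ be a connected Lie group with Lie algebra $\g$, and put $Ad^*_g\mu=\mu\circ Ad_{g^{-1}}$. We call $\mu\in\g^*$ \emph{fixed} if $Ad^*_g\mu=\mu$ for all $g$. Since $G$ is connected, this is equivalent to its infinitesimal version, $\langle\mu,[\g,\g]\rangle=0$. The Maurer-Cartan form $\vartheta=g^{-1}dg$ satisfies
\begin{equation}\label{mc}
\vartheta(\xi)=\xi,\qquad d\vartheta(\xi,\eta)=-[\xi,\eta],
\end{equation}
where $\xi,\eta\in\g$ are regarded as left-invariant vector fields.

\subsection{Lifted Action and Momentum Mapping}

Let $G$ act freely and properly on $Q$ from the left, so that $\pi:Q\to M=Q/G$ is a principal bundle, and let it act on $T^*Q$ by cotangent lifts. Choose any principal connection $A$. Thus $A$ is an $Ad$-equivariant $\g$-valued $1$-form with $A(\xi_Q)=\xi$, where $\xi_Q$ is the infinitesimal generator of $\xi$. Let $\mathbf{h}_q:T_{\pi(q)}M\to\ker A_q$ be its horizontal lift. The momentum mapping $J:T^*Q\to\g^*$ and the projection $\rho:T^*Q\to T^*M$ are defined by
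\[
\langle J(\alpha_q),\xi\rangle=\alpha_q(\xi_Q(q)),\qquad \rho(\alpha_q)=\alpha_q\circ\mathbf{h}_q .
\]

A local section $s:U\to Q$ identifies $U\times G$ with $\pi^{-1}(U)$ through $(x,g)\mapsto g\cdot s(x)$. Put $a=s^*A$. Then
\begin{equation}\label{conn}
a+\vartheta=Ad_{g^{-1}}A,
\end{equation}
because both sides are $G$-invariant and they agree at $g=e$. Every covector at $(x,g)$ can be written in exactly one way as
\[
p+\langle\nu,a+\vartheta\rangle,\qquad p\in T^*_xU,\quad \nu\in\g^*.
\]
This identifies the part of $T^*Q$ over $U$ with $T^*U\times\g^*\times G$, and by the definition of the Liouville form
\begin{equation}\label{theta}
\theta_Q=\theta_M+\langle\nu,a\rangle+\langle\nu,\vartheta\rangle .
\end{equation}
The form \eqref{conn} is invariant, vanishes on horizontal vectors and sends $\xi_Q$ to $Ad_{g^{-1}}\xi$. These three properties give, in order,
\begin{equation}\label{maps}
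g'\cdot(p,\nu,g)=(p,\nu,g'g),\qquad \rho(p,\nu,g)=p,\qquad J(p,\nu,g)=Ad^*_g\nu .
\end{equation}

\subsection{Invariant Lagrangian Submanifolds}

By \eqref{maps}, the $G$-invariant subsets of $T^*Q$ over $U$ are the products $K\times G$ with $K\subset T^*U\times\g^*$.

\begin{lemma}\label{key}
The set $K\times G$ is a lagrangian submanifold if and only if $K$ is a submanifold of dimension $\dim M$ on which
\[
\mathrm{(i)}\ \ d\nu=0,\qquad
\mathrm{(ii)}\ \ \langle\nu,[\g,\g]\rangle=0,\qquad
\mathrm{(iii)}\ \ d\big(\theta_M+\langle\nu,a\rangle\big)=0 .
\]
\end{lemma}

\proof If $K$ is a submanifold, so is $K\times G$. Conversely, if $K\times G$ is a submanifold, its projection onto $G$ has a smooth section $g\mapsto(k,g)$ through every point. It is therefore a submersion, and its fiber $K$ is a submanifold. Moreover, $\dim(K\times G)=\dim Q$ exactly when $\dim K=\dim M$.

The differential of \eqref{theta} is
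\[
\omega_Q=d\big(\theta_M+\langle\nu,a\rangle\big)+\langle d\nu\wedge\vartheta\rangle+\langle\nu,d\vartheta\rangle .
\]
Take $X,Y$ tangent to $K$ and left-invariant $\xi,\eta$ tangent to $G$. By \eqref{mc},
\begin{align*}
\omega_Q(X,\xi)&=\langle d\nu(X),\xi\rangle,\\
\omega_Q(\xi,\eta)&=-\langle\nu,[\xi,\eta]\rangle,\\
\omega_Q(X,Y)&=d\big(\theta_M+\langle\nu,a\rangle\big)(X,Y).
\end{align*}
So $\omega_Q$ vanishes on $K\times G$ if and only if (i), (ii) and (iii) hold.
\qed

\section{The Hamilton-Jacobi Equation}

\subsection{Generalized Solutions}

\begin{definition}[\cite{LMV}]
Consider a cotangent bundle with a symplectic form and a hamiltonian. A \emph{solution} of its Hamilton-Jacobi problem is a nonempty lagrangian submanifold on which the hamiltonian is constant. It is \emph{horizontal} if it is the image of a $1$-form on the base.
\end{definition}

Let $h:T^*Q\to\mathbb{R}$ be $G$-invariant and let $\mu$ be fixed. The reduced system of \cite{LMV} is $(T^*M,\omega_\mu,\tilde h_\mu)$, where $\omega_\mu=\omega_M+\pi_M^*\beta_\mu$. The magnetic term $\beta_\mu$ and the reduced hamiltonian $\tilde h_\mu$ are determined by
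\[
\pi^*\beta_\mu=d\langle\mu,A\rangle,\qquad\qquad \tilde h_\mu\circ\rho=h\quad\text{on }J^{-1}(\mu).
\]
Their existence can be read off from the coordinates. Over $U$ we have $J^{-1}(\mu)=\{\nu=\mu\}$ by \eqref{maps}, and $d\langle\mu,A\rangle=d\langle\mu,a\rangle$ by \eqref{conn} and \eqref{mc}. Hence the two equations have the unique smooth solutions
\begin{equation}\label{red}
\beta_\mu=d\langle\mu,a\rangle,\qquad \tilde h_\mu(p)=h(p,\mu,g)\quad\text{for any }g\in G,
\end{equation}
and by uniqueness these agree on overlaps. Locally $\omega_\mu=d(\theta_M+\langle\mu,a\rangle)$, which is symplectic with Darboux coordinates $x^i$ and $p_i+\langle\mu,a_i\rangle$.

\subsection{Reduction and Reconstruction}

The next two propositions make up the main theorem of \cite{LMV}. The identification called $\Psi$ there is the one induced by $(\rho,J)$, so the submanifolds below are the ones constructed in that paper. We write $L_U$ and $\tilde L_U$ for the parts of $L\subset T^*Q$ and $\tilde L\subset T^*M$ over $U$. Being a lagrangian submanifold, or the image of a $1$-form, can be checked over each $U$ separately.

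\begin{proposition}[Reduction]\label{reduction}
Let $L$ be a $G$-invariant solution for $(T^*Q,\omega_Q,h)$. Then $J$ is locally constant on $L$, and its values on $L$ are fixed. If it takes a single value $\mu$, as it does when $L$ is connected, then $\tilde L=\rho(L)$ is a solution for $(T^*M,\omega_\mu,\tilde h_\mu)$ with the same energy. If moreover $L$ is horizontal, so is $\tilde L$.
\end{proposition}

\proof Apply Lemma \ref{key} to $L_U=K\times G$. By (ii) the values of $\nu$ on $K$ are fixed, so $J=\nu$ on $L_U$. By (i) this function is locally constant. If $J(L)=\{\mu\}$, then \eqref{maps} gives
\begin{equation}\label{product}
L_U=\tilde L_U\times\{\mu\}\times G .
\end{equation}
Thus $\tilde L_U\cong K$ is a submanifold of dimension $\dim M$, and (iii) says that $\omega_\mu$ vanishes on it. By \eqref{red}, $\tilde h_\mu(\tilde L)=h(L)$. If $L=\im(\gamma)$, setting $g=e$ in \eqref{product} shows that $\tilde L_U$ is the image of the $1$-form $\rho\circ\gamma\circ s$.
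\qed

\begin{proposition}[Reconstruction]\label{reconstruction}
Let $\mu$ be fixed and let $\tilde L$ be a solution for $(T^*M,\omega_\mu,\tilde h_\mu)$. Then
\[
L=\rho^{-1}(\tilde L)\cap J^{-1}(\mu)
\]
is a $G$-invariant solution for $(T^*Q,\omega_Q,h)$, and it is horizontal if $\tilde L$ is. This construction and that of Proposition \ref{reduction} are mutually inverse bijections between the reduced solutions at $\mu$ and the $G$-invariant solutions with momentum $\mu$.
\end{proposition}

\proof By \eqref{maps}, the set $L$ satisfies \eqref{product}, so it is invariant. The submanifold $K=\tilde L_U\times\{\mu\}$ has dimension $\dim M$ and satisfies (i), (ii) and (iii), so $L$ is lagrangian by Lemma \ref{key}. By \eqref{red}, $h(L)=\tilde h_\mu(\tilde L)$. If $\tilde L=\im(\tilde\gamma)$, then \eqref{product} and \eqref{conn} show that $L$ is the image of
\begin{equation}\label{gamma}
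\gamma=\pi^*\tilde\gamma+\langle\mu,A\rangle .
\end{equation}
Both constructions are described by \eqref{product}, in which each of $L$ and $\tilde L$ determines the other. They are therefore mutually inverse.
\qed

\begin{remark}{\rm
The notation $\mu=J(L)$ in \cite{LMV} presupposes that $J$ takes a single value on $L$. This can fail if $L$ is disconnected: take $Q=G=\mathbb{R}$, $h=p^2$ and $L=\{p=\pm1\}$. In general, the nonempty sets $L\cap J^{-1}(\mu)$ are invariant and open in $L$, and Proposition \ref{reduction} reduces each of them.}
\end{remark}

\begin{remark}{\rm
Since $\tilde\gamma^*\omega_\mu=d\tilde\gamma+\beta_\mu$, the horizontal reduced solutions are given by $d\tilde\gamma=-\beta_\mu$ and $\tilde h_\mu\circ\tilde\gamma=E$, as in \cite{LMV}. With the convention $\omega_Q=-d\theta_Q$, both $\omega_Q$ and $\omega_\mu$ change sign and the solutions are the same.}
\end{remark}

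\begin{remark}{\rm
Time-dependent and complete solutions are handled in \cite{LMV} by applying the theorem to $\mathbb{R}\times Q$ and $\mathbb{R}\times Q\times Q$. Our proof covers these cases, since $Q$ is arbitrary.}
\end{remark}

\section{Reduction of the Dynamics}

The relation between the projected vector fields, found in \cite[Section 4]{LMV}, follows from the chain rule. Let $\gamma$ and $\tilde\gamma$ be solutions related by \eqref{gamma}. Put $X_h^\gamma=T\pi_Q\circ X_h\circ\gamma$, where $i_{X_h}\omega_Q=-dh$, and define $X_{\tilde h_\mu}^{\tilde\gamma}$ in the same way using $\omega_\mu$.

A magnetic term does not change the equations $\dot q^i=\partial h/\partial p_i$. Each projected vector field is therefore the fiber derivative of its hamiltonian along the solution. For $x=\pi(q)$ and $\kappa\in T^*_xM$, equation \eqref{red} gives
\[
h\big(\gamma(q)+t\,\kappa\circ T_q\pi\big)=\tilde h_\mu\big(\tilde\gamma(x)+t\kappa\big).
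\]
Differentiating at $t=0$, for every $\kappa$, we get $T\pi\circ X_h^\gamma=X_{\tilde h_\mu}^{\tilde\gamma}\circ\pi$.

\section{Examples}

\subsection{Separation of variables}

Over $U$, formula \eqref{gamma} reads
\[
\gamma=\big(\tilde\gamma+\langle\mu,a\rangle\big)+\langle\mu,\vartheta\rangle .
\]
This is the sum of a closed form on $U$ and a closed form on $G$. Near any point, an invariant horizontal solution thus has a generating function $S(x,g)=W(x)+S_G(g)$ with $dS_G=\langle\mu,\vartheta\rangle$; compare \cite[Section 5.2]{LMV}. For $G=\mathbb{R}$ this is the substitution $S=W+\mu z$. Equation \eqref{product} is the same separation for solutions that need not be graphs.

\subsection{A charge in a uniform magnetic field}

Let $G=\mathbb{R}$ act on $Q=\mathbb{R}^3$ by translations in $z$, and take
\[
A=dz+x\,dy,\qquad h=\tfrac12\big(p_x^2+(p_y-xp_z)^2\big).
\]
The coordinates of Section 2 are $p_1=p_x$, $p_2=p_y-xp_z$ and $\nu=p_z$. Hence
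\[
\tilde h_\mu=\tfrac12(p_1^2+p_2^2),\qquad \omega_\mu=dp_1\wedge dx+d(p_2+\mu x)\wedge dy .
\]
For $\mu\neq0$, $E>0$ and $c\in\mathbb{R}$, the cylinder $\tilde L=\{p_2+\mu x=c,\ p_1^2+p_2^2=2E\}$ is a reduced solution that is not horizontal. Its reconstruction is
\[
L=\{p_z=\mu,\ p_y=c,\ p_x^2+(c-\mu x)^2=2E\}.
\]

\section{Conclusions}

For a cotangent-lifted action, reduction and reconstruction of the Hamilton-Jacobi equation amount to the local product formula \eqref{product}. Lemma \ref{key} gives at once the constancy of the momentum, its coadjoint invariance and the lagrangian property in both directions. The regularity and coisotropy of the level sets and the construction of the symplectic quotient are no longer steps of the proof. The method does rely on the action being lifted from $Q$, which is also the hypothesis of \cite{LMV}. For general hamiltonian actions we refer to \cite{GGMM}.

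\begin{appendices}

\section{Immersed Submanifolds}\label{app}

Propositions \ref{reduction} and \ref{reconstruction} remain true if submanifolds are only injectively immersed. The computation in Lemma \ref{key} is unchanged, and only the manifold structures need checking.

First, $G$ acts smoothly on any such submanifold $L$ that is invariant as a set. Suppose a generator $Z$ of the lifted action were not tangent to $L$ at some point. Flowing a small piece of $L$ would give a disc $D$ of dimension $\dim L+1$, embedded in $T^*Q$ and contained in $L$. A smooth retraction onto $D$ of an open neighborhood $V$ of $D$ would then map $L\cap V$ onto $D$, contradicting Sard's theorem. So $Z$ restricts to a vector field on $L$. An integral curve of $Z$ that meets $L$ stays in $L$, and by uniqueness it agrees near each time with an integral curve of the restriction. The restriction is therefore complete, and each one-parameter subgroup acts smoothly on $L$. Canonical coordinates of the second kind give smoothness of the action near the identity, and connectedness gives it on all of $G$.

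It follows that the coordinate $g:L_U\to G$ is a submersion. If $K$ is its fiber over $e$, the action gives a diffeomorphism $K\times G\to L_U$ with inverse $\ell\mapsto(g(\ell)^{-1}\cdot\ell,\,g(\ell))$. This replaces the first paragraph of the proof of Lemma \ref{key}.

Finally, the manifold structures defined by \eqref{product} agree on overlaps. In Proposition \ref{reduction}, the structure on $\tilde L_U$ is the only one that makes $\rho:L_U\to\tilde L_U$ a submersion. In Proposition \ref{reconstruction}, replacing $s(x)$ by $c(x)\cdot s(x)$ changes the coordinates by $(p,\mu,g)\mapsto(p,\mu,g\,c(x)^{-1})$, which is a diffeomorphism of $\tilde L_U\times\{\mu\}\times G$.

\end{appendices}

\end{document}
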